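\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\GG}{\mathbb G}
\newcommand{\JJ}{\mathbb J}
\newcommand{\LL}{\mathbb L}
\newcommand{\TT}{\mathbb T}
\newcommand{\Ann}{\mathcal A}
\newcommand{\Dir}{\mathcal D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\seeapp}[1]{\begin{proof}See Appendix~\ref{#1}.\end{proof}}

\title{Power thresholds in anomalous localised resonance\\ beyond small deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
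\maketitle

\begin{abstract}
We classify the power dissipated by a two-dimensional shell of permittivity $-1+c\ell^p+i\ell$, driven by an exterior dipole, as the loss $\ell$ tends to zero. For the shells generated from $\rho<|w|<1$ by $w+\varepsilon w^{-2}$, Alexopoulos recently found divergent, intermittent and decaying regimes under a smallness condition on $\varepsilon$ that degenerates as $p\downarrow0$. We remove this condition. The regimes persist for every $p$ and every deformation short of a cusp, but they are governed by a new exponent, computed from an obstacle problem and a sequence of image sources. For $p\ge1$ we determine the resonant region, whose outer conformal radius is $\max\{\rho^{-1/2},(2|\varepsilon|)^{1/3}\rho^{-2}\}$. As $p\downarrow0$, intermittent resonance reaches distances that are doubly exponential in $1/p$. We also extend the original classification, threshold cases included, to shells of arbitrary shape whose conformal map continues injectively across more than half of the conformal thickness. The constant one half is optimal.
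\end{abstract}

\section{Introduction}
A coating whose permittivity is close to minus that of its surroundings supports surface modes of arbitrarily short wavelength. A nearby source can drive these modes so strongly that the absorbed power diverges as the loss is reduced, although the field far away stays comparatively small. This is anomalous localised resonance \cite{NMM,MN}. Which sources produce it depends on the shape of the coating and on the way its permittivity approaches the critical value.

In this paper, the core and the exterior have permittivity one and the shell has permittivity $-1+c\ell^p+i\ell$. Put $\tau=\min(p,1)$. Alexopoulos \cite{Al} studied this material path for the image of the annulus $\rho<|w|<1$ under $\Psi(w)=w+\varepsilon w^{-2}$, with an axial dipole at $\Psi(R)$, assuming
\begin{equation}\label{old}
 16|\varepsilon|<\rho^3\qquad\text{and}\qquad 2|\varepsilon|<\rho^{3+2/\tau}.
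\end{equation}
With $\alpha=2\log R/\log(1/\rho)$, Theorem~2.3 of \cite{Al} states that the power diverges for $\alpha\le2-1/\tau$, has divergent peaks and vanishing gaps for $2-1/\tau<\alpha\le1/\tau$, and tends to zero for $\alpha>1/\tau$. These are the thresholds of a circular shell, and the proof is a comparison with one. No fixed $\varepsilon\ne0$ satisfies \eqref{old} for all $p$.

Earlier results on the role of the geometry concern the path without detuning. Ammari, Ciraolo, Kang, Lee and Milton \cite{ACKLM} expressed the power through the spectrum of a Neumann--Poincar\'e-type operator and treated concentric disks. Eccentric disks are handled by a M\"obius map in \cite{YL}. Chung, Kang, Kim and Lee \cite{CKKL} separated variables for confocal ellipses and found different critical radii for thin and thick shells. Kohn, Lu, Schweizer and Weinstein \cite{KLSW} proved resonance for nearby sources when the outer boundary is a circle and the core is arbitrary. Nguyen \cite{Ng} proved resonance near reflecting complementary media, and bounded power far from doubly complementary ones. To our knowledge, \cite{Al} is the only earlier work with matching thresholds for a homogeneous shell in which variables do not separate.

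We improve the classification of \cite{Al} in two directions. First, we treat the whole range $2|\varepsilon|<\rho^3$ in which the core is smooth, for all $p$ and all source positions. The circular thresholds are false in this range, and we identify the exponent $\beta$ that replaces $\alpha$. The same exponent controls the power-normalised field. Second, we prove the circular classification for shells of arbitrary shape under a condition of injective continuation. For the family above this condition is strictly weaker than \eqref{old}, and for $p\ge1$ its constant cannot be lowered.

Our coefficient formulation extends those of \cite{CLS,Al}, and the spectral formula for the power goes back to \cite{ACKLM}. The main new step is a nonperturbative pointwise bound for the eigenfunctions. We write the Grunsky form of $\Psi$ as an area integral over a petal-shaped region, using Cauchy's cosine integral for binomial coefficients. The form becomes positive after an index shift of the test function, in the spirit of T-coercivity \cite{BCZ}. Matching lower bounds come from analytic continuation of eigenfunction expansions. They follow the Bernstein--Walsh and Ostrowski arguments of approximation theory \cite{Wa}; a related continuation argument appears in \cite{Ng}. Image sources for the circular shell were introduced in \cite{NMM}.

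Section~\ref{sec:results} states the results. Sections~\ref{sec:coeff} and~\ref{sec:sums} reduce them to the decay of spectral coefficients, and Section~\ref{sec:margin} treats arbitrary shells. Sections~\ref{sec:eigen}--\ref{sec:local} treat large deformations. The lemmas are proved in the appendices.

\begin{notation}
We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the small loss and of the mode and eigenvalue indices, and $A\asymp B$ if also $B\lesssim A$. The letter $\eta$ denotes an arbitrarily small positive number, on which constants may depend. The open unit disk is $\D$.
\end{notation}

\section{Problem and main results}\label{sec:results}

\subsection{Problem setting}
Let $\Omega_i\Subset\Omega_e\subset\C$ be Jordan domains with analytic boundaries $\Gamma_i,\Gamma_e$, and let $\Omega_s=\Omega_e\setminus\overline{\Omega_i}$. Let $\Psi$ map $\{\rho<|w|<1\}$ conformally onto $\Omega_s$, with the unit circle corresponding to $\Gamma_e$. Fix real $c\ne0$ and $p>0$. The permittivity $a_\ell$ equals $s_\ell=-1+c\ell^p+i\ell$ in $\Omega_s$ and $1$ elsewhere.

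The source is $f=\xi\cdot\nabla\chi(\cdot-z_0)$. Here $\xi$ is a unit vector, $\chi$ is smooth, real and radial with integral one, and $\chi(\cdot-z_0)$ is supported in a closed disk centred at $z_0$ and disjoint from $\overline{\Omega_e}$. Outside that disk, the Newtonian potential of $f$ is $F=\frac1{2\pi}\Re\frac{\xi}{z-z_0}$. The problem
\begin{equation}\label{pde}
 \nabla\cdot(a_\ell\nabla u_\ell)=f\quad\text{in }\mathbb R^2,\qquad u_\ell=O(|z|^{-1})\quad\text{as }|z|\to\infty,
\end{equation}
has a unique finite-energy solution \cite[Section 3]{Al}. The dissipated power is
\[
 E(\ell)=\ell\int_{\Omega_s}|\nabla u_\ell|^2 .
\]

\subsection{The deformed shell, its obstacle and its image sources}\label{sec:family}
By the \emph{deformed shell} we mean the case
\[
 \Psi(w)=w+\varepsilon w^{-2},\qquad 0<2\varepsilon<\rho^3,\qquad z_0=\Psi(w_0),\quad w_0\in\C,\quad |w_0|>1 .
\]
Negative $\varepsilon$ reduces to this case by a rotation through $\pi$. At $2\varepsilon=\rho^3$ the core develops cusps.

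Put $\delta=\varepsilon/\rho^3$ and $\psi(x)=\Psi(\rho x)/\rho=x+\delta x^{-2}$. The solutions $y$ of $\psi(y)=\psi(x)$ are $x$ and the two roots $x_\pm$ of $x^2y^2=\delta(x+y)$. Define the petal
\[
 P=\{re^{i\theta}:\ |\theta|<\pi/2,\ 0<r^3<2\delta\cos\theta\},
\]
and let $K\subset\D$ be the closure of the union of its three rotations by multiples of $2\pi/3$. Let $\omega$ be the least nonnegative superharmonic function on $\D$ such that
\begin{equation}\label{obstacle}
 \omega\ge1\ \text{ on }\rho\overline\D\qquad\text{and}\qquad\omega\ge\tfrac12\ \text{ on }K,
\end{equation}
extended by zero outside $\D$.

All rational functions below vanish at $0$ and are finite at infinity. This class is preserved by $T$, $T^{-1}$ and $G$, where
\begin{equation}\label{TG}
 (Tv)(x)=v(\rho x)\qquad\text{and}\qquad (Gv)(1/x)=v(x_+)+v(x_-).
\end{equation}
The image sources are the poles of the rational functions
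\begin{equation}\label{images}
 \phi_1(x)=\frac{x}{\rho w_0-x},\qquad \phi_0=GT^2\phi_1,\qquad T^2\phi_{k+2}=\phi_k+G(I-T^2)\phi_{k+1}\quad(k\ge0).
\end{equation}

\begin{definition}[Source exponent]\label{def:beta}
Let $k\ge0$ be the first index for which $\phi_{k+1}$ has a pole in $\overline\D$ or $\phi_{k+2}$ has a pole in $\rho\overline\D$. Put $\phi^*=\phi_k$ if $\phi_{k+1}$ has a pole in $K$, and $\phi^*=T^2\phi_{k+2}$ otherwise. With empty minima equal to $1$, set
\[
 h_1=\min_{x\text{ pole of }\phi_{k+1}}\bigl(1-\omega(x)\bigr),\qquad
 h_2=\min_{x\text{ pole of }\phi^*}\omega(1/x),\qquad
 \beta(w_0)=2k+2\min(h_1,h_2).
\]
If there is no such $k$, set $\beta(w_0)=+\infty$.
\end{definition}

\subsection{Main results}
The first theorem classifies the power in terms of $\beta$, and the second evaluates this exponent.

\begin{theorem}[Power classification without smallness]\label{thm:power}
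Consider any deformed shell and any $|w_0|>1$, and let $\beta=\beta(w_0)$.
\begin{enumerate}
\item If $p\ge1$, then $E(\ell)=\ell^{\beta-1+o(1)}\to+\infty$ for $\beta<1$, and $E(\ell)\to0$ for $\beta>1$.
\item If $0<p<1$, then, as $\ell\downarrow0$,
\[
 \left\{\begin{aligned}
 &\lim E(\ell)=+\infty&&\text{for }\beta<2-1/p,\\
 &\limsup E(\ell)=+\infty,\quad\liminf E(\ell)=0\quad&&\text{for }2-1/p<\beta<1/p,\\
 &\lim E(\ell)=0&&\text{for }\beta>1/p.
 \end{aligned}\right.
\]
\end{enumerate}
The assertion about $\limsup E$ holds for all dipole axes $\mathbb R\xi$ with at most one exception, and no axis is an exception for both signs of $c$. All the other assertions hold for every $\xi$.
\end{theorem}

\begin{theorem}[Resonant region and distant sources]\label{thm:beta}
Let $x=\rho w_0$.
\begin{enumerate}
\item If $x\in K$, then $\beta(w_0)=2-2\omega(x)$. If $x\notin K$, then
\[
 \min\{\beta(w_0),2\}=2\min\{1-\omega(x),\ \omega(x_+),\ \omega(x_-)\}.
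\]
In both cases $\beta(w_0)>0$, and $\beta(w_0)-1$ has the sign of $\frac12-\omega(\rho w_0)$.
\item For real $R>1$, the number $\beta(R)-1$ has the sign of $R-R_*$, where
\[
 R_*=\max\bigl\{\rho^{-1/2},\ (2\varepsilon)^{1/3}\rho^{-2}\bigr\}.
\]
Moreover, $\beta(w_0)>1$ whenever $|w_0|>R_*$.
\item As $R\to+\infty$, $\ \beta(R)=2\log_2\log R+O(1)$.
\end{enumerate}
\end{theorem}

Evaluated at the observation point, the same exponent describes the normalised field.

\begin{theorem}[Normalised localisation]\label{thm:local}
For any deformed shell, $\nabla u_\ell(\Psi(w))/\sqrt{E(\ell)}\to0$ whenever $\beta(w)>1/\tau$, along every sequence $\ell\downarrow0$ with $E(\ell)\to+\infty$. If $p\ge1$ and $\beta(w_0)<1$, then $\max_{\Psi(X)}|\nabla u_\ell|/\sqrt{E(\ell)}\to+\infty$ for every closed disk $X\subset\{|w|>1:\beta(w)<1\}$.
\end{theorem}

The last theorem concerns the general shell of Section~2.1. Write $\Ann_\sigma=\{\rho^{1+\sigma}<|w|<\rho^{-\sigma}\}$.

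\begin{theorem}[Shells of arbitrary shape]\label{thm:general}
Suppose that $\Psi$ extends to an injective meromorphic function on $\Ann_\sigma$ for some $\sigma>1/2$. Let $z_0=\Psi(w_0)$ with $1<|w_0|<\rho^{-\sigma}$, and put $\alpha=2\log|w_0|/\log(1/\rho)$. Then, for all $p>0$, $c\neq0$ and $\xi$,
\[
 \left\{\begin{aligned}
 &\lim E(\ell)=+\infty&&\text{for }\alpha\le2-1/\tau,\\
 &\limsup E(\ell)=+\infty,\quad\liminf E(\ell)=0\quad&&\text{for }2-1/\tau<\alpha\le1/\tau,\\
 &\lim E(\ell)=0&&\text{for }\alpha>1/\tau.
 \end{aligned}\right.
\]
If $\sigma>1/(2\tau)$, then also $E(\ell)\to0$ for every exterior $z_0\notin\Psi(\Ann_\sigma)$.
\end{theorem}

\begin{remark}[Comparison with the circular thresholds]
The map $w+\varepsilon w^{-2}$ is injective for $|w|^3>2|\varepsilon|$. Theorem~\ref{thm:general} therefore gives all of \cite[Theorem 2.3]{Al} with \eqref{old} replaced by the weaker condition $2|\varepsilon|<\rho^{3+3/(2\tau)}$. If $2\varepsilon>\rho^{9/2}$, which corresponds to $\sigma<1/2$, then for $p\ge1$ the sources with $\rho^{-1/2}<R<R_*$ have divergent power although $\alpha>1$. So the constant $1/2$ is optimal. This is the analogue of the transition for ellipses in \cite{CKKL}. By Theorem~\ref{thm:beta}(3), the circular thresholds also fail for \emph{every} fixed $\varepsilon>0$ once $p$ is small: peaks occur for $\log R\asymp2^{1/(2p)}$, whereas the circular threshold is $\log R=\log(1/\rho)/(2p)$.
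\end{remark}

\begin{remark}[Scope]
Outside the range of Theorem~\ref{thm:general}, we do not decide the equality cases $\beta=2-1/\tau$ and $\beta=1/\tau$, or whether an exceptional axis actually occurs. We have not excluded the value $\beta=+\infty$ for distant sources off the symmetry rays; the theorems cover that value. Sharpness of localisation is proved only for $p\ge1$.
\end{remark}

\section{Conformal coefficient formulation}\label{sec:coeff}
We begin with an arbitrary shell. Put $\mathbf e_n(\theta)=n^{-1/2}(\cos n\theta,\sin n\theta)$. On $\ell^2(\mathbb N;\C^2)$, and componentwise on pairs of such sequences, let $T=\operatorname{diag}(\rho^n)$ and $W=(I-T^2)^{1/2}$. In the variable $w=re^{i\theta}$, a finite-energy harmonic function in the shell with zero flux has the form
\[
 \text{const}+\sum_{n\ge1}\bigl(b_nr^n+q_n(\rho/r)^n\bigr)\cdot\mathbf e_n(\theta).
\]
We call $v=(b,q)$ its shell vector. Its Dirichlet integral is $\pi\|Wv\|^2$, and we write $(v,v')_W=\langle Wv,Wv'\rangle$. Both $u_\ell$ and $F$ have zero flux, since they are harmonic in the core. Let $g$ be the shell vector of $F$.

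Let $L_e$ and $L_i$ be the Dirichlet-to-Neumann maps of the exterior, including infinity, and of the core. They are normalised so that the trace $\sum k_n\cdot\mathbf e_n$ produces the outward flux $\sum n(Lk)_n\cdot\mathbf e_n\,d\theta$. By Green's formula they are real, bounded and nonnegative. Set
\[
 \LL=\operatorname{diag}(L_e,L_i),\qquad \GG=\operatorname{diag}(G_e,G_i)=(I-\LL)(I+\LL)^{-1},\qquad \TT(b,q)=(Tq,Tb).
\]
Then $\GG$ is a real symmetric contraction. The first assertion below is a form of Grunsky's inequality. By analyticity, its hypothesis holds for all small $\sigma>0$.

\begin{lemma}[Decay of the coupling and of the source]\label{lem:decay}
Let $\Psi$ be injective and meromorphic near $\overline{\Ann_\sigma}$, with $z_0\notin\Psi(\partial\Ann_\sigma)$. Then $\GG=T^\sigma\widehat\GG T^\sigma$ with $\|\widehat\GG\|\le1$, and $g=(A,0)+T^\sigma g'$ with $g'$ square summable. Here $A=0$ if $z_0\notin\Psi(\Ann_\sigma)$, while for $z_0=\Psi(w_0)$ with $w_0\in\Ann_\sigma$,
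\begin{equation}\label{A}
 A_n=\sqrt n\,\bigl(\Re(\kappa w_0^{-n}),-\Im(\kappa w_0^{-n})\bigr),\qquad \kappa=-\frac{\xi}{2\pi w_0\Psi'(w_0)}.
\end{equation}
\end{lemma}
\seeapp{app:coeff}

Put $\zeta=(1+s_\ell)/(1-s_\ell)$. Then $|\zeta|\asymp\ell^\tau$ and $\Im\zeta\asymp\ell$. If $p<1$, then $\Re\zeta=(c/2+o(1))\ell^p$.

\begin{lemma}[Spectral realisation]\label{lem:spectral}
The operator $\JJ=(I-\GG\TT)^{-1}(\GG-\TT)$ is real, compact and self-adjoint for $(\cdot,\cdot)_W$. The shell vector of $u_\ell$ is $(1+\zeta)(\zeta-\JJ)^{-1}g$. Let $(V_j)$ be a real orthonormal eigenbasis, with eigenvalues $\mu_j$, and put $g_j=(g,V_j)_W$. Then
\begin{equation}\label{power}
 E=2\pi\Im\zeta\sum_j\frac{g_j^2}{|\zeta-\mu_j|^2}\qquad\text{and}\qquad\sum_j|\mu_j|^\eta<\infty\quad\text{for every }\eta>0 .
\end{equation}
\end{lemma}
\seeapp{app:coeff}

We use the summability in \eqref{power} throughout: a sum over eigenvalues costs only an arbitrarily small power.

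\section{Positive sums}\label{sec:sums}
The classification does not require the locations of the eigenvalues. It depends only on how fast $g_j$ decays relative to $\mu_j$. Put $M(t)=\sum_{|\mu_j|\le t}g_j^2$.

\begin{lemma}[From coefficients to power]\label{lem:sums}
Suppose that $\JJ$ is injective.
\begin{enumerate}
\item[(a)] $E\gtrsim\ell^{1-2\tau}M(\ell^\tau)$.
\item[(b)] If $g_j^2\lesssim|\mu_j|^{s'}$ and $0<s<s'$, then $E\lesssim\ell^{\tau s-1}+\ell$. If in addition $p<1$ and $s>2-1/p$, then $\liminf E=0$.
\item[(c)] If $p<1$ and $g_j^2|\mu_j|^{-1/p}$ is unbounded on $\{j:c\mu_j>0\}$, then $\limsup E=+\infty$.
\end{enumerate}
\end{lemma}
\seeapp{app:sums}

\section{Circular comparison for arbitrary shells}\label{sec:margin}
When $\sigma>1/2$, the coupling $\rho^{2\sigma n}$ at index $n$ is smaller than the spacing of the circular eigenvalues $\pm\rho^n$. We use this to compare eigenvectors rather than resolvents, so the comparison does not involve $p$.

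\begin{lemma}[Circular coefficient law]\label{lem:circular}
Assume the hypotheses of Lemma~\ref{lem:decay} with $\sigma>1/2$. Then $\JJ$ is injective. If $z_0\notin\Psi(\Ann_\sigma)$, then $g_j^2\lesssim|\mu_j|^{2\sigma}$. Otherwise $g_j^2\lesssim|\mu_j|^{\alpha-\eta}$, and for each sign and each large $n$ there is an eigenvalue of that sign with $|\mu_j|\asymp\rho^n$ and $g_j^2\asymp n\rho^{\alpha n}$.
\end{lemma}
\seeapp{app:margin}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Decreasing $\sigma$ slightly preserves the strict inequalities in the theorem and gives the hypotheses of Lemma~\ref{lem:circular}. If $z_0\notin\Psi(\Ann_\sigma)$ and $2\sigma>1/\tau$, Lemma~\ref{lem:sums}(b) gives $E\to0$.

If $z_0\in\Psi(\Ann_\sigma)$, then $M(t)\gtrsim t^\alpha\log(1/t)$. Part (a) gives $E\gtrsim\ell^{1+\tau(\alpha-2)}\log(1/\ell)$, which diverges for $\alpha\le2-1/\tau$. Part (b) gives both assertions of decay. Part (c) applies for $p<1$ and $\alpha\le1/p$, because $n\rho^{(\alpha-1/p)n}\to+\infty$.
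\end{proof}

\section{Eigenfunction bounds for large deformations}\label{sec:eigen}
From now on we work with the deformed shell. We first record the properties of $K$ and $\omega$.

\begin{lemma}[The obstacle]\label{lem:obstacle}
\begin{enumerate}
\item[(a)] If $x\notin K$, then $x_\pm\in\operatorname{int}K$. If $x\in\partial K$, then $x_\pm\in K$.
\item[(b)] The function $\omega:\C\to[0,1]$ is continuous, is positive on $\D$, and equals $1$ exactly on $\rho\overline\D$. It exceeds $\frac12$ on $\operatorname{int}K\cup\sqrt\rho\,\D$ and is less than $\frac12$ for $|x|>\rho R_*$.
\item[(c)] For $0<s<1$, the sets $\{\omega>s\}$ and $\{\omega<s\}$ are connected. The set $U=\{\frac12<\omega<1\}$ is connected, and $\omega$ is harmonic there.
\end{enumerate}
\end{lemma}
\seeapp{app:eigen}

Identify a scalar sequence $(v_n)\in\ell^2$ with the function $v(x)=\sum v_nx^n/\sqrt n$. This turns $\ell^2$ into the Dirichlet space $\Dir$, with $\|v\|^2=\frac1\pi\int_\D|v'|^2$, and $T$ into the dilation in \eqref{TG}. Let $\Dir_a$ be the closed span of the $x^n$ with $n\equiv a\pmod 3$. The matrix \eqref{grunsky} below is the Grunsky matrix of \cite[Lemma 4.1]{Al}. The identity \eqref{petal} is what replaces smallness.

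\begin{lemma}[Petal identity]\label{lem:petal}
One has $G_e=0$, and $G_i=G\oplus(-G)$ on cosines and sines, with $G$ as in \eqref{TG}. The entries of $G$ vanish unless $n+m=3k$ with $k\le n\le2k$, in which case
\begin{equation}\label{grunsky}
 G_{nm}=\sqrt{nm}\,\frac{\delta^k}{k}\binom{k}{n-k}.
\end{equation}
Moreover,
\begin{equation}\label{petal}
 \langle Gu,v\rangle=\frac3\pi\int_Pu'\,\overline{v'}\,dA\qquad\text{for }u\in\Dir_a,\ v\in\Dir_{-a}.
\end{equation}
\end{lemma}
\seeapp{app:eigen}

Since $G_e=0$, the restriction of $\JJ$ to cosines is the injective operator
\[
 J=\begin{pmatrix}0&-T\\-T&GW^2\end{pmatrix}\qquad\text{on }\Dir\oplus\Dir.
\]
Let $v_j=(b_j,q_j)$ be a real $W$-orthonormal eigenbasis, with eigenvalues $\lambda_j$, and put $d_j=W^2q_j$. Then
\begin{equation}\label{eigen}
 Tq_j=-\lambda_jb_j\qquad\text{and}\qquad Gd_j=Tb_j+\lambda_jq_j .
\end{equation}

\begin{lemma}[Dipole coefficients]\label{lem:dipole}
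The cosine vectors $(b_j,q_j)$ and the sine vectors $(b_j,-q_j)$ form an eigenbasis of $\JJ$, with eigenvalues $\lambda_j$ and $-\lambda_j$. The corresponding coefficients of $g$ are $\Re(\kappa\gamma_j)$ and $-\Im(\kappa\gamma_j)$, where
\[
 \gamma_j=\bigl((T\phi_1,\phi_0),v_j\bigr)_W=(1-\lambda_j^2)\,w_0^{-1}\,b_j'(1/w_0).
\]
\end{lemma}
\seeapp{app:eigen}

For functions $H_j$ and a continuous real function $m$ on an open set, write $H_j\prec m$ if, for every $\eta>0$, the bound $|H_j(x)|\lesssim|\lambda_j|^{m(x)-\eta}$ holds uniformly on compact subsets. For holomorphic $H_j$ this relation passes to derivatives, by Cauchy's estimates.

\begin{lemma}[Inner component]\label{lem:inner}
On $\D$, one has $q_j\prec\omega$ and $d_j\prec\omega$.
\end{lemma}
\seeapp{app:eigen}

\begin{lemma}[Outer component]\label{lem:outer}
Let $B_j(x)=b_j(\rho/x)$ and $D_j(x)=d_j(x_+)+d_j(x_-)$. Then
\[
 B_j\prec\min(1-\omega,\tfrac12)\quad\text{on }\{|x|>\rho\},\qquad B_j-D_j\prec1-\omega\quad\text{on }\{|x|>\rho\}\setminus K .
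\]
\end{lemma}
\seeapp{app:eigen}

\section{Image sources and proof of the power classification}\label{sec:images}
We first evaluate $\beta$ from its definition. We then show that it is the decay exponent of the dipole coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
By \eqref{TG}, a pole of $v$ at $y$ can give $Gv$ poles only at $1/y_\pm$. If $y\notin K$ is the only pole of $v$, both occur: the root $y$ is simple by Lemma~\ref{lem:obstacle}(a), so exactly one term in \eqref{TG} is infinite there.

If $x\in K$, then $k=0$ and $\phi^*=GT^2\phi_1$. The pole of $T^2\phi_1$ lies outside $\D$, so $h_2\ge\frac12\ge h_1=1-\omega(x)$. If $x\notin K$, then $T^2\phi_2=G\phi_1$ has the poles $1/x_\pm$. This gives the formula when $k=0$. Otherwise $|x|>1$ and $|x_\pm|<\rho$, and both sides equal $2$. Since $\omega(x_\pm)>\frac12$ for $x\notin K$, part 1 follows. Part 2 follows from Lemma~\ref{lem:obstacle}(b), because $\operatorname{int}K$ contains $[0,(2\delta)^{1/3})$ and $\rho R_*=\max\{\sqrt\rho,(2\delta)^{1/3}\}$.

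For part 3, all the $\phi_k$ have nonnegative Taylor coefficients, by \eqref{images} and \eqref{grunsky}. Let $r_k$ be the radius of convergence of $\phi_k$. Suppose that $v$ has nonnegative coefficients and radius $r\ge1$. Then $Gv$ has radius at most $\sqrt{r/\delta}$, because $G_{2n,n}=\sqrt2\,\delta^n$. It has radius at least $\sqrt r$, because $G_{mn}\le1$ and $G_{mn}=0$ unless $m/2\le n\le2m$. Hence $r_0\ge\sqrt R$, $r_1=\rho R$, and, as long as $r_{k+1}>1$,
\[
 \rho^2\min\bigl(r_k,\sqrt{r_{k+1}}\bigr)\le r_{k+2}\le\rho^2\min\bigl(r_k,\sqrt{r_{k+1}/\delta}\bigr).
\]
The upper bound gives $\log(\delta r_{k+1})\le2^{-k}\log R$. Thus $r_{k+1}\le e/\delta$ once $k\ge\log_2\log R$, and $r_{k+2}\le\rho^2r_k$ stops the construction after $O(1)$ further steps. The lower bound gives, by induction, $\log r_k\ge2^{-k-1}\log R-4\log(1/\rho)$ whenever the right side is positive. The stopping index is therefore $\log_2\log R+O(1)$.
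\end{proof}

\begin{lemma}[Exact decay exponent]\label{lem:exponent}
For every $|w_0|>1$, one has $\beta(w_0)=\sup\{s:|\gamma_j|^2\lesssim|\lambda_j|^s\}$.
\end{lemma}
\seeapp{app:images}

This gives large coefficients along a subsequence. Divergence along the whole path requires them at every scale.

\begin{lemma}[Absence of lacunae]\label{lem:regular}
If $\beta(w_0)<1$, then $M(t)=t^{\beta(w_0)+o(1)}$ as $t\downarrow0$.
\end{lemma}
\seeapp{app:images}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
By Lemmas~\ref{lem:dipole} and~\ref{lem:exponent}, $g_j^2\lesssim|\mu_j|^s$ for every $s<\beta$. Lemma~\ref{lem:sums}(b) gives the upper bound in part 1, the decay for $\beta>1/\tau$, and the vanishing lower limit. If $\beta<2-1/\tau$, then $\beta<1$, and Lemmas~\ref{lem:sums}(a) and~\ref{lem:regular} give $E\ge\ell^{1+\tau(\beta-2)+o(1)}\to+\infty$.

It remains to find the peaks. Call $\xi$ exceptional if, for some $s>\beta$, one has $g_j^2\lesssim|\mu_j|^s$ on $\{j:c\mu_j>0\}$. Exactly one of $\pm\lambda_j$ has the sign of $c$. Its squared coefficient is $(\Re(\kappa\epsilon_j\gamma_j))^2$, with $\epsilon_j\in\{1,i\}$ independent of $\xi$, and $\kappa$ is a fixed nonzero multiple of $\xi$. Two nonparallel exceptional directions would give $|\gamma_j|^2\lesssim|\lambda_j|^s$ for some $s>\beta$, contrary to Lemma~\ref{lem:exponent}. So would a direction that is exceptional for both signs of $c$. For every nonexceptional $\xi$ and $\beta<1/p$, Lemma~\ref{lem:sums}(c) applies.
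\end{proof}

\section{Proof of normalised localisation}\label{sec:local}
An eigenfunction is seen at a point exactly as strongly as a dipole at that point excites it. This lets us reuse the preceding estimates.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Write $\beta_0=\beta(w_0)$. If $V_j=(b,q)$, its trace on $\Gamma_e$ has coefficients $b+Tq=(1-\mu_j)b$. Let $N_j(w)=|b'(1/w)|$. Extending the traces harmonically to the exterior and using Lemma~\ref{lem:spectral}, we get, locally uniformly in $|w|>1$,
\begin{equation}\label{field}
 |\nabla(u_\ell-F)(\Psi(w))|\lesssim1+\sum_j\frac{|g_j|\,N_j(w)}{|\zeta-\mu_j|}.
\end{equation}
By Lemmas~\ref{lem:dipole} and~\ref{lem:exponent}, $N_j(w)^2\lesssim|\mu_j|^s$ for every $s<\beta(w)$.

Fix $1/\tau<s<\beta(w)$. By Cauchy--Schwarz and \eqref{power}, the sum over $|\mu_j|\le2|\zeta|$ has square $O(\ell^{\tau s-1}E)=o(E)$. The remaining sum is bounded if $\beta_0+s>2$. Otherwise $\beta_0<1$. The square of that sum is then $O(\ell^{\tau(\beta_0+s-2)-\eta})$, while $E\gtrsim\ell^{1+\tau(\beta_0-2)+\eta}$ by Lemmas~\ref{lem:sums}(a) and~\ref{lem:regular}. The quotient tends to zero, which proves the first assertion.

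Now let $p\ge1$ and $\beta_0<1$. The set $\{\beta<1\}=\rho^{-1}U$ is connected, and $\beta(w)=2-2\omega(\rho w)$ is harmonic on it. Hence
\[
 S_\ell(w)=\frac{\log|\nabla(u_\ell-F)(\Psi(w))|}{\log(1/\ell)}-1+\frac{\beta_0+\beta(w)}2
\]
is subharmonic there. Since $|\zeta-\mu_j|\asymp\ell+|\mu_j|$, Lemma~\ref{lem:outer} and \eqref{field} give $S_\ell\le o(1)$ locally uniformly. Testing \eqref{pde} with $\overline{u_\ell}$ and using the mean value property gives
\[
 E=\Im\int f\,(u_\ell-F)=-\Im\bigl(\xi\cdot\nabla(u_\ell-F)(z_0)\bigr).
\]
As $E=\ell^{\beta_0-1+o(1)}$, this yields $S_\ell(w_0)\ge-o(1)$. The two-constants theorem, in a relatively compact subdomain containing $X$ and $w_0$, gives $\max_XS_\ell\ge-o(1)$. Therefore $\max_{\Psi(X)}|\nabla u_\ell|^2/E\ge\ell^{\max_X\beta-1+o(1)}\to+\infty$.
\end{proof}

\appendix
\section{Proofs of Section~\ref{sec:coeff}}\label{app:coeff}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
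On $r=\rho$, the series $\sum(k_n(r/\rho)^n+k_n'(\rho/r)^n)\cdot\mathbf e_n$ has trace $k+k'$ and flux $k-k'$. These are the Cauchy data of a harmonic function in the core exactly when $k'=G_ik$. Let $\widehat G_i$ be the corresponding contraction for the smaller core bounded by $\Psi(\{|w|=\rho^{1+\sigma}\})$. Given $k$, take $k'=T^\sigma\widehat G_iT^\sigma k$. On the smaller circle the two coefficient vectors become $T^\sigma k$ and $\widehat G_iT^\sigma k$, so the series continues harmonically to all of $\Omega_i$. Hence $G_i=T^\sigma\widehat G_iT^\sigma$. The same argument on the Riemann sphere treats $G_e$.

If $z_0\notin\Psi(\Ann_\sigma)$, then $1/(\Psi-z_0)$ is holomorphic near $\overline{\Ann_\sigma}$. Otherwise the function
\begin{equation}\label{principal}
 \frac{\xi}{2\pi(\Psi(w)-z_0)}-\frac{\kappa w}{w_0-w}
\end{equation}
is holomorphic there, and $\Re\frac{\kappa w}{w_0-w}$ has shell vector $(A,0)$. Cauchy's estimates for the Laurent coefficients finish the proof.
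\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spectral}]
Since $\TT^2=T^2$, we have $\JJ=-\TT+(I-\GG\TT)^{-1}\GG W^2$. The operator $(I-\GG\TT)^{-1}\GG=\GG(I-\TT\GG)^{-1}$ is symmetric, so $W^2\JJ$ is symmetric. By Lemma~\ref{lem:decay}, $\JJ$ is a bounded operator times $T^\sigma$ for some $\sigma>0$. Its singular values therefore decay geometrically.

A shell vector $v$ has traces $(I+\TT)v$ and outward fluxes $(I-\TT)v$ on $(\Gamma_e,\Gamma_i)$. Since $u_\ell-F$ is harmonic in the core and in the exterior, the transmission conditions give
\[
 s_\ell(I-\TT)v=(I-\TT)g-\LL(I+\TT)(v-g).
\]
Multiply by $I+\GG$ and use $(I+\GG)\LL=I-\GG$. This gives
\[
 (1+s_\ell)(I-\GG\TT)v-(1-s_\ell)(\GG-\TT)v=2(I-\GG\TT)g,
\]
that is, $(\zeta-\JJ)v=(1+\zeta)g$. Finally, $E=\pi\ell\|Wv\|^2$ and $\ell|1+\zeta|^2=2\Im\zeta$.
\end{proof}

\section{Proofs of Section~\ref{sec:sums}}\label{app:sums}

\begin{proof}[Proof of Lemma~\ref{lem:sums}]
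For (a), keep only the terms with $|\mu_j|\le\ell^\tau$ in \eqref{power}.

For (b), note that $M(t)\lesssim t^s$. The terms with $|\mu_j|>2|\zeta|$ contribute at most a constant times $\ell\sum_{|\mu_j|>2|\zeta|}|\mu_j|^{s'-2}$. Hence
\[
 E\lesssim\frac{\ell^{1+\tau s}}{\inf_j|\zeta-\mu_j|^2}+\ell^{1+\tau(s-2)}+\ell .
\]
The first assertion follows from $|\zeta-\mu_j|\gtrsim\ell$ and $\tau\le1$. Now let $p<1$. Only $O(t^{-\eta})$ eigenvalues have modulus at least $t/2$. So some point of $\operatorname{sgn}(c)[t,2t]$ has distance $\gtrsim t^{1+\eta}$ from the spectrum. By continuity, $\Re\zeta$ equals this point at some loss with $\ell^p\asymp t$. At that loss $E\lesssim\ell^{1+p(s-2-2\eta)}+\ell$, which tends to zero with $t$ if $\eta$ is small.

For (c), each small $\mu_j$ with $c\mu_j>0$ equals $\Re\zeta$ at some loss $\ell\asymp|\mu_j|^{1/p}$. There $E\ge2\pi g_j^2/\Im\zeta\asymp g_j^2|\mu_j|^{-1/p}$.
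\end{proof}

\section{Proofs of Section~\ref{sec:margin}}\label{app:margin}

\begin{proof}[Proof of Lemma~\ref{lem:circular}]
The eigenvalues of $-\TT$ are the numbers $t=\pm\rho^m$, $m\geq1$. Their spectral projections $\Pi_t$ have rank two and commute with $T$. The equation $\JJ V=\mu V$ is equivalent to $(\mu+\TT)V=\GG(I+\mu\TT)V$. With $Z=T^\sigma(I+\mu\TT)V$, it gives
\begin{equation}\label{modal}
 (\mu-t)\Pi_tV=|t|^\sigma\Pi_t\widehat\GG Z,\qquad (\mu-t)\Pi_tZ=|t|^{2\sigma}(1-\mu t)\Pi_t\widehat\GG Z .
\end{equation}
If $\mu=0$, then $\|Z\|\le\rho^{2\sigma-1}\|Z\|$, so $V=0$. This proves injectivity.

Take $V=V_j$ with $j$ large, and let $t_j$ be a value of $t$ nearest to $\mu_j$. Then $t_j$ has the sign of $\mu_j$, $|t_j|\asymp|\mu_j|$, and $|\mu_j-t|\gtrsim|\mu_j|+|t|$ for $t\ne t_j$. For $t\neq t_j$, the multipliers $|t|^{2\sigma}|1-\mu_jt|/|\mu_j-t|$ are thus uniformly $O(|t|^{2\sigma-1})$. For fixed $t$ they tend to $|t|^{2\sigma-1}\le\rho^{2\sigma-1}$. They are therefore bounded by a constant less than one for large $j$. Hence $\|Z\|\lesssim\|\Pi_{t_j}Z\|\lesssim|\mu_j|^\sigma$, and \eqref{modal} gives
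\begin{equation}\label{off}
 \|T^\sigma V_j\|\lesssim|\mu_j|^\sigma,\qquad \|\Pi_tV_j\|\lesssim\frac{|t\mu_j|^\sigma}{|t|+|\mu_j|}\le|t\mu_j|^{\sigma-1/2}\quad(t\ne t_j).
\end{equation}
The first bound and Lemma~\ref{lem:decay} settle the case $A=0$.

Otherwise $|A_m|=|\kappa|\sqrt m\,\rho^{\alpha m/2}$ and $\alpha<2\sigma$. Put $\theta=\min(1,\sigma-\alpha/2)$ and use $|t|+|\mu_j|\ge|t|^{1-\theta}|\mu_j|^\theta$ in \eqref{off}. Since $\alpha/2+\sigma-1+\theta>0$, summation over $t\ne t_j$ gives
\begin{equation}\label{leading}
 g_j=(\Pi_{t_j}(A,0),V_j)_W+O(|\mu_j|^{\sigma-\theta})=(\Pi_{t_j}(A,0),V_j)_W+o(|A_n|),\qquad |t_j|=\rho^n .
\end{equation}
The last step uses $\sigma-\theta\ge\alpha/2$ and the factor $\sqrt n$ in $|A_n|$. This proves the upper bounds.

Finally let $t=\pm\rho^n$ with $n$ large. By \eqref{off}, $\|(I-\Pi_{t_j})V_j\|\to0$, so orthonormality allows at most two indices with $t_j=t$. Also $\sum_{j:\,t_j\ne t}\|\Pi_tV_j\|^2\to0$ as $n\to\infty$: use \eqref{off} for large $j$, and note that each of the finitely many other terms tends to zero. Since $\|\Pi_t(A,0)\|^2=|A_n|^2/2$, Parseval's identity gives an index with $t_j=t$ and $|(\Pi_t(A,0),V_j)_W|\gtrsim|A_n|$. Now apply \eqref{leading}.
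\end{proof}

\section{Proofs of Section~\ref{sec:eigen}}\label{app:eigen}

\begin{proof}[Proof of Lemma~\ref{lem:obstacle}]
(a) The Jordan curve $\partial K$ consists of the arc $r^3=2\delta\cos\theta$, $|\theta|\le\pi/3$, and its two rotations. On this arc, $\Im\psi=(r-2\delta r^{-2}\cos\theta)\sin\theta=0$. Since $\psi$ commutes with these rotations, $\psi(\partial K)$ lies in three segments through the origin. It has winding number zero about every other point $z$. For such $z$, the function $\psi-z$ has as many zeros as poles in $K$, namely two. By continuity of roots, for every $z$ at most one of the three roots, counted with multiplicity, lies outside $K$. So $x\notin K$ implies $x_\pm\in K$, and the same holds on $\partial K$ by continuity. If $x\notin K$ and $x_+\in\partial K$, the open mapping theorem would give points outside $K$, near $x$ and near $x_+$, with the same image. This is impossible.

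(b) Let $\omega_1$ and $\omega_2$ be the harmonic measures in $\D$ of $\rho\overline\D$ and of $K$, extended by $1$ on these sets. By the minimum principle, $\omega$ is the least superharmonic majorant of $\max(\omega_1,\omega_2/2)$. The least superharmonic majorant of a bounded continuous function exists and is continuous \cite[Chapter 8]{HKM}.

Let $\omega^*$ be the radial function that equals $1$ on $\rho\overline\D$ and is piecewise linear in $\log|x|$, with values $1,\frac12,0$ at the radii $\rho,\rho R_*,1$. It is concave in $\log|x|$, because $\rho R_*\ge\sqrt\rho$, and it satisfies \eqref{obstacle}. Hence
\[
 \min(1,\log|x|/\log\rho)=\omega_1\le\omega\le\omega^*\quad\text{in }\D .
\]
Since $\omega(0)=1$, the strong minimum principle gives $\omega>\frac12$ on $\operatorname{int}K$. This proves (b).

(c) The minimum principle excludes bounded components of $\{\omega<s\}$. Suppose that a component of $\{\omega>s\}$ misses $\rho\overline\D$. If $s<\frac12$, it also misses the connected set $K$. Replacing $\omega$ by $s$ on this component gives a smaller superharmonic function satisfying \eqref{obstacle}, a contradiction. The set $U$ is the domain $\{\omega>\frac12\}$ with a closed disk removed, so it is connected. Poisson modification on a disk in $U$ preserves \eqref{obstacle}, so $\omega$ is harmonic there.
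\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:petal}]
The map $\Psi$ is conformal from $|w|>1$ onto the exterior, so $L_e=I$ and $G_e=0$. For a real polynomial $v$, the function $v(x)+(Gv)(1/x)$ is symmetric in the three roots of $y^3-\psi(x)y^2+\delta$. It is thus a polynomial in $\psi(x)$. With $x=w/\rho$, its real and imaginary parts are harmonic in the core. They have growing coefficients $v$, and decaying coefficients $Gv$ and $-Gv$, respectively. Hence $G_i=G\oplus(-G)$. By continuity, \eqref{TG} holds for all $v\in\Dir$ and $|x|>1$.

Taking logarithms in $(1-x_+/y)(1-x_-/y)=1-\delta(x+y)/(xy)^2$ and comparing powers of $y$ and $x$ gives \eqref{grunsky}. For $n+m=3k$, integration in $r$ and the binomial theorem give
\[
 \frac3\pi\int_Px^{n-1}\overline x^{\,m-1}dA=\frac{\delta^k}{\pi k}\int_{-\pi/2}^{\pi/2}(2\cos\theta)^ke^{i(n-m)\theta}d\theta
 =\frac{\delta^k}{\pi k}\sum_{l=0}^k\binom kl\int_{-\pi/2}^{\pi/2}e^{2i(n-k-l)\theta}d\theta=\frac{\delta^k}k\binom k{n-k},
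\]
where the last expression is zero unless $k\le n\le2k$. This is \eqref{petal} for monomials. Both sides of \eqref{petal} are bounded forms on $\Dir$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dipole}]
On sines, $\JJ$ is $J$ with $G$ replaced by $-G$. The first assertion follows from \eqref{eigen}. For every $|w_0|>1$, the function \eqref{principal} is holomorphic in $|w|>\rho$ and bounded at infinity. So the first component of $g$ is exactly \eqref{A}. Since $F$ is harmonic in the core, $g=(A,G_iTA)$.

The function $e=T\phi_1=x/(w_0-x)$ has coefficients $\sqrt n\,w_0^{-n}$, and $\phi_0=GTe$. This gives the stated coefficients of $g$. Finally, by \eqref{eigen},
\[
 \gamma_j=\langle e,\,W^2b_j+TGd_j\rangle=\langle e,\,b_j+\lambda_jTq_j\rangle=(1-\lambda_j^2)\langle e,b_j\rangle,
\]
and $\langle e,b_j\rangle=w_0^{-1}b_j'(1/w_0)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inner}]
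We omit $j$ and may assume $|\lambda|<1$. By \eqref{eigen}, $\|q\|+\|d\|\lesssim1$ and $\|Tq\|+\|Td\|\lesssim|\lambda|$. Write $d=u_0+u_1+u_2$ with $u_a\in\Dir_a$. Put $m_0=1$, $m_1=x$, $m_2=1/x$, and define $\widetilde u_a\in\Dir_{-a}$ by $\widetilde u_a'=m_au_a'$. The map $u_a\mapsto\widetilde u_a$ shifts indices by at most one, with bounded weights. Hence $\|\widetilde u_a\|\lesssim1$ and $\|T\widetilde u_a\|\lesssim|\lambda|$. As $G$ maps $\Dir_a$ to $\Dir_{-a}$, \eqref{petal} and \eqref{eigen} give
\[
 \frac3\pi\int_P\overline{m_a}\,|u_a'|^2dA=\langle Gd,\widetilde u_a\rangle=\langle b,T\widetilde u_a\rangle+\lambda\langle q,\widetilde u_a\rangle=O(|\lambda|).
\]
On $P$ we have $\Re m_a\ge\Re x\ge|x|^4$. Also, $|u_a'|$ is invariant under rotation through $2\pi/3$. Taking real parts and summing over $a$, we obtain
\[
 \int_K|x^2d'(x)|^2dA\lesssim|\lambda| .
\]

Fix $r<1$. The set $rK$ is a compact star-shaped neighbourhood of $0$ contained in $\operatorname{int}K$. The mean value inequality and the maximum principle give $|d'|\lesssim|\lambda|^{1/2}$ on $rK$. The same bound holds for $q'(x)=\sum_{n\ge0}\rho^{2n}d'(\rho^{2n}x)$, and then for $d$ and $q$ by radial integration.

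Let $H(x)$ be $d(rx)/C$ or $q(rx)/C$, with $C$ large and independent of $j$. Then $|H|\le1$ on $\D$, $|H|\le|\lambda|^{1/2}$ on $K$, and $|H|\le|\lambda|$ on $\rho\overline\D$. So $\log|H|/\log|\lambda|$ is a nonnegative superharmonic function satisfying \eqref{obstacle}, and $|H|\le|\lambda|^\omega$. Taking $r$ close to $1$ and using the continuity of $\omega$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:outer}]
We use the one-point case of the Ohsawa--Takegoshi theorem \cite{OT}. If $\varphi$ is subharmonic on a disk and finite at a point $y$, there is a holomorphic $\Theta$ with $\Theta(y)=1$ and $\int|\Theta|^2e^{-\varphi}dA\le Ce^{-\varphi(y)}$, where $C$ depends only on the disk.

Omit $j$, assume $|\lambda|<1$, and fix a small $\eta$. Choose $1<r_1<r_2$ close to $1$, and apply the theorem on $r_2\D$ with $\varphi(x)=2\omega(x/r_2)\log|\lambda|$. By the mean value inequality on small disks and the uniform continuity of $\omega$,
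\begin{equation}\label{peak}
 \Theta(y)=1,\qquad|\Theta(x)|\lesssim|\lambda|^{\omega(x)-\omega(y)-\eta}\qquad\text{uniformly for }|x|,|y|\le r_1 .
\end{equation}

By Lemma~\ref{lem:obstacle}(a), there is a neighbourhood of $\C\setminus\operatorname{int}K$ on which $\omega(x_\pm)\ge\frac12-\eta$. There $D$ is holomorphic, and $|D|\lesssim|\lambda|^{1/2-2\eta}$ by Lemma~\ref{lem:inner}. Let $\vartheta$ be a smooth cutoff supported in this neighbourhood and equal to $1$ outside $K$. Put $Y=B-\vartheta D$ on $|x|>\rho$. Choose $r_0>\rho$ so close to $\rho$ that $\omega>1-\eta$ on $|x|=r_0$. Then:
\begin{itemize}
\item $|Y|\lesssim1$ on $|x|=r_0$;
\item $Y(x)=-\lambda q(1/x)$ for $|x|>1$, by \eqref{eigen}, so $|Y|\lesssim|\lambda|$ for $|x|\ge(1+r_1)/2$;
\item $\overline\partial Y=-D\,\overline\partial\vartheta$ is $O(|\lambda|^{1/2-2\eta})$ and is supported in $K$, where $\omega\ge\frac12$.
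\end{itemize}
Apply the Cauchy--Pompeiu formula to $Y\Theta$ on $r_0<|x|<r_1$, at the point $y$. By \eqref{peak}, both boundary integrals and the area integral are $O(|\lambda|^{1-\omega(y)-3\eta})$, locally uniformly in $y$. Together with the second item, this gives $|Y|\lesssim|\lambda|^{1-\omega-3\eta}$ on compact subsets of $|x|>r_0$. Since $r_0$ can be taken arbitrarily close to $\rho$, both assertions follow from $B=Y+\vartheta D$.
\end{proof}

\section{Proofs of Section~\ref{sec:images}}\label{app:images}

\begin{proof}[Proof of Lemma~\ref{lem:exponent}]
A rational function belongs to $\Dir$ exactly when it has no pole in $\overline\D$. Thus the index $k$ of Definition~\ref{def:beta} is the first one for which $(T\phi_{k+2},\phi_{k+1})\notin\Dir\oplus\Dir$. For $m<k$, \eqref{images} says that
\[
 J(T\phi_{m+2},\phi_{m+1})=-(T\phi_{m+1},\phi_m).
\]
If there is no stopping index, then $\gamma_j=O(|\lambda_j|^m)$ for every $m$, as required. Otherwise put $\phi=\phi_{k+1}$ and $\widetilde\gamma_j=((T\phi,\phi_k),v_j)_W$, so that $\gamma_j=(-\lambda_j)^k\widetilde\gamma_j$. We must show that
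\[
 \sup\{s:|\widetilde\gamma_j|\lesssim|\lambda_j|^s\}=h:=\min(h_1,h_2).
\]

\emph{Upper bound for the coefficients.} Let $[v,H]$ be the sum of the residues of $vH'$ at the poles of a rational function $v$. If $v\in\Dir$, then $\langle v,u\rangle=[v,u(1/\cdot)]$ for real $u\in\Dir$. This is immediate for $v=x/(y-x)$, and these functions and their $y$-derivatives span the class. Consequently
\begin{equation}\label{res1}
 \widetilde\gamma_j=[W^2\phi,B_j]+[\phi_k,d_j(1/\cdot)].
\end{equation}
The poles of $\phi$ lie in $|x|>\rho$. Any further pole of $W^2\phi=\phi-T^2\phi$ lies outside $\overline\D$, where $1-\omega=1$.

If $\phi$ has a pole in $K$, then $h_1\le\frac12$ and $\phi^*=\phi_k$. Lemmas~\ref{lem:inner} and~\ref{lem:outer}, applied to \eqref{res1}, give $|\widetilde\gamma_j|\lesssim|\lambda_j|^{h-\eta}$.

Suppose instead that $\phi$ has no pole in $K$. For every rational $v$ without poles in $K$, we have $Gv\in\Dir$ and $[v,D_j]=\langle Gv,d_j\rangle$. Indeed, for $v=x/(y-x)$ and $|y|>1$ this is the symmetry of $G$. By Lemma~\ref{lem:obstacle}(a), both sides are holomorphic in $y$ on the connected set $\C\setminus K$, and we may differentiate in $y$. Since now $\phi^*=\phi_k+GW^2\phi$, \eqref{res1} becomes
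\[
 \widetilde\gamma_j=[W^2\phi,B_j-D_j]+[\phi^*,d_j(1/\cdot)].
\]
The same two lemmas give $|\widetilde\gamma_j|\lesssim|\lambda_j|^{h-\eta}$.

\emph{Optimality.} Suppose that $|\widetilde\gamma_j|\lesssim|\lambda_j|^s$ with $0<s<1$. We show that $s\le h$. Expanding $(T\phi,\phi_k)=\sum\widetilde\gamma_jv_j$ and using \eqref{eigen}, we find
\begin{equation}\label{series}
 \phi(x)=-\sum_j\frac{\widetilde\gamma_j}{\lambda_j}q_j(x)\quad(|x|<\rho),\qquad
 \phi_k(1/x)=\sum_j\frac{\widetilde\gamma_j}{\lambda_j}(D_j-B_j)(x)\quad(|x|>1).
\end{equation}
By Lemma~\ref{lem:inner}, the first series converges locally uniformly on the connected set $\{\omega>1-s\}$. So $\phi$ has no pole there, and $h_1\ge s$.

If $s\le\frac12$, the connected set $\{\omega<s\}$ misses $K$, and the second series converges locally uniformly on it by Lemma~\ref{lem:outer}. So $\phi_k(1/x)$ has no pole there. Neither has $\phi^*(1/x)$, since $(\phi^*-\phi_k)(1/x)$ has poles only in $K$. Hence $h_2\ge s$.

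If $s>\frac12$, then $K\subset\{\omega>1-s\}$. Thus $\phi$ has no pole in $K$, and by analytic continuation $W^2\phi=-\sum\widetilde\gamma_j\lambda_j^{-1}d_j$ on $K$. Evaluate this at $x_\pm$ and add the results to the second series in \eqref{series}. We get
\[
 \phi^*(1/x)=-\sum_j\frac{\widetilde\gamma_j}{\lambda_j}B_j(x)\qquad(|x|>1).
\]
By Lemma~\ref{lem:outer}, this series converges locally uniformly on $\{\omega<s\}$. Again $h_2\ge s$.

Finally, no $s>1$ is possible. It would give $(T\phi,\phi_k)=J(b,q)$ with $b,q\in\Dir$. This forces $q=-\phi_{k+1}$ and $b=-T\phi_{k+2}$, contrary to the choice of $k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Put $x_0=\rho w_0$ and $h=\beta(w_0)/2<\frac12$. By Theorem~\ref{thm:beta}, $x_0\in U$ and $h=1-\omega(x_0)$. By Lemmas~\ref{lem:dipole} and~\ref{lem:exponent},
\[
 M(t)=|\kappa|^2\sum_{|\lambda_j|\le t}|\gamma_j|^2\lesssim t^{2h-\eta}.
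\]
Suppose that $M(t)\le t^{2h+2\theta}$ for some $\theta>0$ along a sequence $t\downarrow0$. Define
\[
 H_t(x)=(x_0-x)\Bigl(\phi_1(x)+\sum_{|\lambda_j|>t}\frac{\gamma_j}{\lambda_j}q_j(x)\Bigr).
\]
This function is holomorphic in $\D$, is $O(1/t)$ on compact subsets, and satisfies $H_t(x_0)=x_0$.

Applying $T$ to the expression in parentheses gives $\sum_{|\lambda_j|\le t}\gamma_jb_j$, which has norm $O(t^{h+\theta})$. So $H_t=O(t^{h+\theta})$ on compact subsets of $\rho\D$. The three circles theorem, with inner radius close to $\rho$, gives $|H_t|\lesssim t^{h+\theta-\eta}$ on $|x|=\rho$. On the compact set $\{\omega=\frac12\}$, Lemmas~\ref{lem:inner} and~\ref{lem:exponent} give $|H_t|\lesssim t^{h-1/2-\eta}$, because $h<\frac12$.

These two sets cover $\partial U$, and $\omega$ is harmonic in $U$. The maximum principle yields
\[
 |H_t|\lesssim t^{\,h-1+\omega+\theta(2\omega-1)-\eta}\qquad\text{in }U.
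\]
At $x_0$ this reads $|x_0|\lesssim t^{\theta(1-2h)-\eta}$, which is false for small $\eta$ and $t$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} K.~Alexopoulos, Phase transitions and sharp localisation in anomalous localised resonance, arXiv:2611.13936, 2026.
\bibitem{ACKLM} H.~Ammari, G.~Ciraolo, H.~Kang, H.~Lee and G.~W. Milton, Spectral theory of a Neumann--Poincar\'e-type operator and analysis of cloaking due to anomalous localized resonance, \emph{Arch. Ration. Mech. Anal.} 208 (2013), 667--692.
\bibitem{BCZ} A.-S. Bonnet-Ben Dhia, P.~Ciarlet Jr. and C.~M. Zw\"olf, Time harmonic wave diffraction problems in materials with sign-shifting coefficients, \emph{J. Comput. Appl. Math.} 234 (2010), 1912--1919.
\bibitem{CLS} D.~Choi, M.~Lim and S.~P. Shipman, Spectral analysis of the Neumann--Poincar\'e operator for thin doubly connected domains, arXiv:2309.02892.
\bibitem{CKKL} D.~Chung, H.~Kang, K.~Kim and H.~Lee, Cloaking due to anomalous localized resonance in plasmonic structures of confocal ellipses, arXiv:1306.6679.
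\bibitem{HKM} J.~Heinonen, T.~Kilpel\"ainen and O.~Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.
\bibitem{KLSW} R.~V. Kohn, J.~Lu, B.~Schweizer and M.~I. Weinstein, A variational perspective on cloaking by anomalous localized resonance, arXiv:1210.4823.
\bibitem{MN} G.~W. Milton and N.-A.~P. Nicorovici, On the cloaking effects associated with anomalous localized resonance, \emph{Proc. R. Soc. A} 462 (2006), 3027--3059.
\bibitem{Ng} H.-M. Nguyen, Cloaking via anomalous localized resonance for doubly complementary media in the quasistatic regime, \emph{J. Eur. Math. Soc.} 17 (2015), 1327--1365.
\bibitem{NMM} N.~A. Nicorovici, R.~C. McPhedran and G.~W. Milton, Optical and dielectric properties of partially resonant composites, \emph{Phys. Rev. B} 49 (1994), 8479--8482.
\bibitem{OT} T.~Ohsawa and K.~Takegoshi, On the extension of $L^2$ holomorphic functions, \emph{Math. Z.} 195 (1987), 197--204.
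\bibitem{Wa} J.~L. Walsh, \emph{Interpolation and Approximation by Rational Functions in the Complex Domain}, Amer. Math. Soc. Colloq. Publ. 20, 5th ed., 1969.
\bibitem{YL} S.~Yu and M.~Lim, Shielding at a distance due to anomalous resonance in superlens with eccentric core, arXiv:1504.04691.
\end{thebibliography}

\end{document}
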